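\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\mathrm{Re}\,}

\begin{document}

\begin{center}
{\Large\bf One leading edge, a continuum of selected pulled fronts}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
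\end{center}

\begin{abstract}
\noindent
Avery, Holzer and Scheel found, for each $N$, an open set of reaction-diffusion systems with $N$ selected pulled fronts. We construct a single open set of two-component systems, each of which has a continuum of selected pulled fronts with the same speed and the same leading edge, but with pairwise different wakes. The fronts are coded by binary sequences, and their wakes include infinitely many periodic wave trains as well as aperiodic patterns. The same systems have $N$ stable equilibria, for any prescribed $N$, each of which is left behind by infinitely many selected fronts. Every front attracts an open set of initial conditions that contains steep data and allows nonlocalized perturbations in the wake. Convergence is uniform for constant wakes. For patterned wakes it is locally uniform, with uniform control up to a phase modulation. Neither scalar equations nor constant states can robustly produce infinitely many wakes.
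\end{abstract}

\section{Introduction}

The speed of a pulled front can be read off from the linearization at the invaded state. The state behind the front cannot, and we ask here how many possibilities a single equation can leave open. We consider
\begin{equation}\label{e:rd}
U_t=DU_{xx}+F(U),\qquad x\in\R,\ U\in\R^n.
\end{equation}
Let $\mathcal P_n$ be the space of pairs $(D,F)$, where $D$ is a positive diagonal matrix and $F\in C^2(\R^n,\R^n)$ satisfies $F(0)=0$, with the $C^2_{\rm loc}$ topology on $F$.

\paragraph{Finitely many fronts.}
A nondegenerate leading edge has one eigendirection and hence two signs, which suggests that there are at most two selected pulled fronts. Avery, Holzer and Scheel \cite[Proposition 1.1]{AHS} disproved this. For each $N$ they found an open subset of $\mathcal P_2$ in which $N$ selected pulled fronts leave behind $N$ different equilibria. They concatenate finitely many fronts and then use the selection and robustness theorems of \cite{AS,Av}. The open set depends on $N$, and those theorems require a constant state in the wake. We refer to \cite{AHSrev} for a survey.

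\paragraph{Patterns in the wake.}
Less is known when the wake is not constant. In the FitzHugh--Nagumo system, fronts that create wave trains were constructed in \cite{CS}, and their spectral stability was proved in \cite{ACRS2}. The pulled ones are stable under perturbations that preserve the tail \cite{ACRS1}, and the pushed ones are selected by steep data \cite{ACR}. To our knowledge, selection by steep data has not been proved for any pulled front with a patterned wake.

\paragraph{A continuum of fronts.}
Our main result is the following. Its terms are defined directly below.

\begin{theorem}[Robust infinite multiplicity]\label{t:main}
For every $N\ge1$ there is a nonempty open set $\Omega\subset\mathcal P_2$ such that each system in $\Omega$ has the following pulled fronts.
\begin{itemize}
\item[(a)] There are distinct linearly stable equilibria $U_-^1,\dots,U_-^N$. For each $i$ and each finite binary word there is a uniformly selected pulled front that leaves $U_-^i$ in its wake.
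\item[(b)] For each $\sigma\in\{0,1\}^\N$ there is a selected pulled front $U_\sigma$. Two such fronts have the same wake only if their sequences agree after finite initial segments are deleted. If $\sigma$ is periodic, then $U_\sigma$ converges at $-\infty$ to a nonconstant periodic wave train.
\end{itemize}
No two of these fronts are translates of each other. All travel at the linear spreading speed, and after translation all have the tail $(\be_1+o(1))x\rme^{-\eta x}$, with the same $\eta>0$ and $\be_1\ne0$.
\end{theorem}

The equivalence classes of sequences in (b) are countable. Each system in $\Omega$ therefore selects a continuum of different wakes, among them infinitely many wave trains. Being open, $\Omega$ contains systems with polynomial kinetics.

\begin{definition}[Pulled fronts and wakes]\label{d:pulled}
Let $d_c(\lambda,\nu)=\det(D\nu^2+c\nu+F'(0)-\lambda)$. A bounded solution $U_*$ of $DU''+cU'+F(U)=0$ is a \emph{pulled front} if, for some $\eta>0$,
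\begin{itemize}
\item $d_c=\partial_\nu d_c=0$ and $\partial_\lambda d_c\,\partial_\nu^2d_c<0$ at $(0,-\eta)$, and $d_c$ has no other root with $\Re\lambda\ge0$, $\Re\nu=-\eta$;
\item $U_*(x)\rme^{\eta x}/x$ has a nonzero limit as $x\to+\infty$;
\item for $\Re\lambda\ge0$, the equation $Du''+cu'+F'(U_*)u=\lambda u$ has no solution $u\neq0$ with $\rme^{\eta x}u$ bounded.
\end{itemize}
Two fronts $U_*,U_{**}$ have \emph{the same wake} if $U_*(x)-U_{**}(\Theta(x))\to0$ as $x\to-\infty$ for some increasing homeomorphism $\Theta$ of $\R$.
\end{definition}

By the first condition, $c$ is the linear spreading speed. When the wake is a linearly stable equilibrium, the three conditions give marginal stability in the sense of \cite[Definition 1.3]{AHS}.

Let $\cX$ be the Banach space of functions $U$ for which $(1+x^4\rme^{\eta x})U$ lies in $C^3_{\rm ub}(\R)$, that is, has bounded and uniformly continuous derivatives up to order three. No decay is imposed at $-\infty$.

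\begin{definition}[Selection]\label{d:sel}
A pulled front $U_*$ is \emph{selected} if for every $\eps>0$ there is an open set $\mathcal U_\eps\subset\cX$, containing a function supported in $\R_-$, with the following property. Each solution starting in $\mathcal U_\eps$ is global, and there is a shift $h(t)=-\frac{3}{2\eta}\log t+O(1)$ such that $\hat U(t,x)=U(t,x+ct+h(t))$ satisfies
\begin{itemize}
\item[(i)] $\hat U(t,\cdot)\to U_*$ as $t\to\infty$, uniformly on every half-line $[x_*,\infty)$;
\item[(ii)] for all $t\ge0$, $\sup_{x\in\R}|\hat U(t,\Theta_t(x))-U_*(x)|<\eps$, where $\Theta_t-\mathrm{id}$ vanishes on $\R_+$ and has Lipschitz constant less than $\eps$.
\end{itemize}
It is \emph{uniformly selected} if, moreover, $\Theta_t=\mathrm{id}$ and the convergence in (i) is uniform on $\R$.
\end{definition}

Uniform selection implies selection as defined in \cite[Definition 1.2]{AHS}. Part (a) thus contains \cite[Proposition 1.1]{AHS} and raises the number of fronts from $N$ to infinity under the original definitions. For patterned wakes one needs the modulation $\Theta_t$, because the interface acquires an unbounded delay that has not yet reached the far wake. A phase modulation also appears in \cite{ACR}.

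Fronts of a given speed are orbits of an ODE, so there are never more than a continuum of them. The use of two components and of nonconstant wakes is also necessary.

\begin{proposition}[Sharpness]\label{p:sharp}
For every $n$, the systems with finitely many equilibria are dense in $\mathcal P_n$. The scalar equations that have, for each speed $c>0$, only finitely many bounded traveling waves up to translation are dense in $\mathcal P_1$.
\end{proposition}

\paragraph{The example: a wave train that carries switches.}
Let $\theta$ be arclength along a large circle and $v$ the signed distance from it. Our systems are modeled on
\[
\theta_t=\theta_{xx}+2,\qquad v_t=v_{xx}-v+\delta\chi(v/\delta)\sum_j b(\theta-jL),
\]
where $b$ is a bump and $\chi$ is a threshold function, as in McKean's model \cite{McK}. The wave train $\theta=2t-x$ carries a site wherever $\theta=jL$. At each site $v$ either stays below the threshold or forms a pulse that sustains itself. We modify the $\theta$-equation so that a pulse at one kind of site starts the wave train from an unstable equilibrium, and a pulse at another kind stops it at a stable equilibrium. A third kind of site stores one binary digit per turn.

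Section~\ref{s:con} constructs all the fronts, uniformly on an open set of systems, and Section~\ref{s:stat} shows that they are pulled. Sections~\ref{s:sel} and~\ref{s:wake} prove selection without using a comparison principle. Several ideas have antecedents. The variable $p$ in Section~\ref{s:con} is, up to sign, the shape defect function of \cite{AHR}. Matching a front to a diffusive tail goes back to \cite{EvS} and underlies \cite{AS,Av}, and we treat the nonlinearity as a source in the linear equation as in \cite{BBD}. In the wake, our exponential weight in the phase replaces the Cole--Hopf transform used for wave trains in \cite{dR,AdR}. Our entropy is built from a family of steady states, in the spirit of \cite{AP}.

\section{Proof of Theorem \ref{t:main} --- construction of the fronts}\label{s:con}

\paragraph{Scalar building blocks.}
Fix a smooth concave function $f_+$ with $f_+(\theta)=\theta$ for $\theta\le1$ and $f_+(\theta)=2$ for $\theta\ge3$. Let $\theta_*$ solve $\theta''+2\theta'+f_+(\theta)=0$, with $\theta_*(x)=3-x$ for $x\le0$. Since $(\rme^x\theta_*)''=\rme^x(\theta_*-f_+(\theta_*))\ge0$,
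\begin{equation}\label{e:slope}
(\rme^x\theta_*)'\ge2\qquad\text{for }x\ge0.
\end{equation}
Hence $\theta_*>0$ and $-\theta_*'<\theta_*$. From $0<f_+(\theta_*)\le2$ we get $0<-\theta_*'\le1$. So $\theta_*$ decreases to $0$, and $\rme^x\theta_*$ is affine for large $x$. Define $\rho_+$ by $\theta_*'=-\rho_+(\theta_*)$ and by $\rho_+(\theta)=\theta$ for $\theta\le0$. Then $\rho_+\in C^1(\R)$, $f_+=\rho_+(2-\rho_+')$, and $\rho_+=1$ on $[3,\infty)$. Also $\rho_+'\le1$, because $\rho_+\le\min(\theta,1)\le f_+$ for $\theta>0$.

Next fix $\ell\ge10$ and a smooth nonincreasing function $\rho_-$ with
\[
\rho_-=1\text{ on }(-\infty,2-\ell],\qquad \rho_-(0)=0>\rho_-'(0),\qquad|\rho_-|\le1,\qquad|\rho_-''|\le\tfrac14 .
\]
Then $f_-=\rho_-(2-\rho_-')$ satisfies $f_-'\le\frac14$ and $f_-'(0)<0$.

The Green's function of $1-2\partial_x-\partial_x^2$ is $G(x)=\rme^{-x-\sqrt2|x|}/(2\sqrt2)$. It has $\|G\|_1=1$ and $\|G'\|_1<1$. Put $m=\frac14\min_{|x|\le3\ell}G$. Choose smooth $b,\chi:\R\to[0,1]$ with $b=1$ on $[-\ell,\ell]$, $\operatorname{supp}b\subset(-2\ell,2\ell)$, $\chi=0$ on $(-\infty,m]$, and $\chi=1$ on $[2m,\infty)$.

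We will choose $\delta>0$ small and then $L$ large. \emph{Constants denoted by $C$, or implicit in $O(\cdot)$, depend only on the functions just fixed.} They do not depend on $\delta$, $L$, the system or the front, which is why one open set serves for all fronts. Constants denoted by $K$, or implicit in $\lesssim$, may depend on the system and the front.

\paragraph{The open set.}
Put $2\pi R=(N+2)L$. Call $j\in\Z$ a \emph{start} if $j\equiv0$, a \emph{stop of type $i$} if $j\equiv i\in\{1,\dots,N\}$, and a \emph{switch} if $j\equiv-1$, modulo $N+2$. In these three cases let $f_j=f_+$, $f_j=f_-$ and $f_j=2$. For $Q=(\theta,v)$ set
\[
V(Q)=\begin{pmatrix}2\\-v\end{pmatrix}+\chi(v/\delta)\sum_{j\in\Z}b(\theta-jL)\begin{pmatrix}f_j(\theta-jL)-2\\ \delta\end{pmatrix},\qquad
\Pi(Q)=(R+v)\begin{pmatrix}\sin(\theta/R)\\ \cos(\theta/R)\end{pmatrix}-\begin{pmatrix}0\\R+\delta\end{pmatrix}.
\]
Define $F^0$ on the annulus $\mathcal A=\Pi(\R\times[-1,1])$ by $F^0\circ\Pi=\Pi'V$, and extend it smoothly to $\R^2$. Both $\Pi$ and $V$ vanish at $(0,\delta)$, so $F^0(0)=0$. We take
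\[
\Omega=\{(D,F)\in\mathcal P_2:\ |D-I|<1/R,\ \|F-F^0\|_{C^2(\mathcal A)}<1/R\},
\]
and fix a system in $\Omega$.

We have $F'(0)=\operatorname{diag}(1,-1)+O(1/R)$. In the limit $R=\infty$ the dispersion relation is $d_c(0,\nu)=(\nu^2+c\nu+1)(\nu^2+c\nu-1)$, and $(c,\nu)=(2,-1)$ is a nondegenerate solution of $d_c=\partial_\nu d_c=0$. The implicit function theorem gives a double root $(0,-\eta)$ at a speed $c$, with $c=2+O(1/R)$ and $\eta=1+O(1/R)$. From now on $x$ is the coordinate moving at this speed.

The \emph{residual} of a profile $U$ is
\[
W=DU''+cU'+F(U).
\]
Along a solution of the PDE it equals $U_t$. For $U=\Pi(Q)$ this relation reads
\begin{equation}\label{e:Q}
Q''+2Q'+V(Q)=E(Q,Q')+(I+\tilde E(Q))\,\Pi'(Q)^{-1}W.
\end{equation}
Here $\Pi'$ is orthogonal up to $O(1/R)$, and its derivatives are $O(1/R)$. So $E$ and $\tilde E$ are $O(1/R)$ for $|v|\le1$, $|Q'|\le3$. They are $2\pi R$-periodic in $\theta$.

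\paragraph{Itineraries.}
An \emph{itinerary} $\sigma$ is either an infinite binary sequence, or a word $\sigma_1\dots\sigma_n$ together with a type $i$. Its \emph{active sites} are $0$, the switches $k(N+2)-1$ with $\sigma_k=1$, and, in the finite case, the stop $j_*=n(N+2)+i$. In the finite case put $\bar\theta=j_*L$ and $\rho_\sigma(\theta)=\rho_+(\theta)\rho_-(\theta-\bar\theta)$. In the infinite case put $\bar\theta=\infty$ and $\rho_\sigma=\rho_+$. Let
\[
f_\sigma=\rho_\sigma(2-\rho_\sigma'),\qquad b_\sigma(\theta)=\sum_{j\text{ active}}b(\theta-jL).
\]
Let $\cS_\sigma$ be the set of $(\theta,v)$ with $-1\le\theta\le\bar\theta+1$ and $|v|\le1$ such that, whenever $|\theta-jL|\le2\ell$, we have $v\ge2m\delta$ if $j$ is active and $v\le m\delta$ if it is not. On $\cS_\sigma$,
\begin{equation}\label{e:V}
V(\theta,v)=\big(f_\sigma(\theta),\,-v+\delta b_\sigma(\theta)\big).
\end{equation}
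The large derivatives of $\chi(v/\delta)$ do not appear there, so $E$ and $\tilde E$ are $O(1/R)$ in $C^2$ on $\cS_\sigma$.

We say that $U$ \emph{follows} $\sigma$ if $U=\Pi(\theta,v)$ for a $C^2$ curve $(\theta,v):\R\to\cS_\sigma$ such that $\theta(h)=3$ for some $h$, and
\[
|v|,\ |v'|,\ |p|\le2\delta,\qquad\text{where }p=\theta'+\rho_\sigma(\theta).
\]
The \emph{position} $h$ is unique, and $\theta>3$ exactly on $x<h$. By \eqref{e:Q} and \eqref{e:V}, such a profile satisfies
\begin{equation}\label{e:pv}
p'+(2-\rho_\sigma'(\theta))p=r_1,\qquad v''+2v'-v+\delta b_\sigma(\theta)=r_2,
\end{equation}
with $|r_1|,|r_2|\le C(1/R+|W|)$.

\begin{lemma}\label{l:track}
Suppose $\theta(0)=3$, $\theta'=-\rho_\sigma(\theta)+p$, and $|p|,|v|\le2\delta$. Suppose \eqref{e:pv} holds on $\R$ with $|r_1|,|r_2|\le r\le m\delta/4$. Then
\[
|p|\le r,\qquad |v|,|v'|\le\delta+r,\qquad -C\delta\le\theta\le\bar\theta+C\delta.
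\]
Where $|\theta-jL|\le2\ell+1$, we have $v\ge3m\delta$ if $j$ is active and $v\le m\delta/2$ if it is not.
\end{lemma}

\begin{proof}
The range of $\theta$ follows from its first-order equation, which also gives $|\theta'|\le2$. The bound on $p$ follows from $2-\rho_\sigma'\ge1$, and those on $v,v'$ from $v=G*(\delta b_\sigma(\theta)-r_2)$.

Let $|\theta(x)-jL|\le2\ell+1$ with $j$ active. We have $\theta'=-1+p$ wherever $\ell-2\le|\theta-jL|\le2\ell+1$. So there is a point within distance $2\ell$ of $x$ at which $|\theta-jL|\le\ell-2$. Then $b_\sigma(\theta)=1$ on a unit interval within distance $3\ell$ of $x$, and $v(x)\ge4m\delta-r$. If $j$ is not active, then $b_\sigma(\theta)$ vanishes within distance $(L-4\ell-1)/2$ of $x$. For $L$ large this gives $v(x)\le m\delta/4+r$.
\end{proof}

In particular, if $U$ follows $\sigma$ and $\|W\|_\infty$ is small, then so does every $C^2$ profile that is close enough to $U$ in $C^1_b(\R)$.

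\paragraph{Existence.}
Let $\mathcal K$ be the set of continuous triples $(p,v,v_1)$ on $\R$ whose components are bounded by $2\delta$, with the topology of locally uniform convergence. Given a triple, solve $\theta'=-\rho_\sigma(\theta)+p$ with $\theta(0)=3$. Let $(\tilde p,\tilde v)$ be the bounded solution of the linear equations \eqref{e:pv} for this $\theta$ and for $(r_1,r_2)=E(\theta,v,\theta',v_1)$.

The map $(p,v,v_1)\mapsto(\tilde p,\tilde v,\tilde v')$ sends $\mathcal K$ to itself. It is continuous by dominated convergence, and its image has uniformly bounded derivatives. By the Schauder--Tychonoff theorem it has a fixed point. By Lemma~\ref{l:track} the resulting curve lies in $\cS_\sigma$, so it solves \eqref{e:Q} with $W=0$. We obtain a traveling wave $U_\sigma$ that follows $\sigma$, has position $0$, and has $p=O(1/R)$.

Suppose $\sigma$ is finite. For $x\ll0$ the equation for $\theta$ and the formula for $v$ show that $(Q,Q')$ stays within $O(1/R)$ of $(\bar\theta,\delta,0,0)$. Near this point $V=(f_-(\theta-\bar\theta),\delta-v)$, so the point is a hyperbolic equilibrium of $Q''+2Q'+V=0$. For $R$ large, \eqref{e:Q} with $W=0$ has a unique equilibrium nearby, and our orbit lies in its local unstable manifold. By periodicity, the limit $U_-^i=U_\sigma(-\infty)$ depends only on $i$. These $N$ limits are distinct. The matrix $F'(U_-^i)$ is orthogonally conjugate to $\operatorname{diag}(f_-'(0),-1)+O(1/R)$. Its symmetric part is negative definite, so $U_-^i$ is linearly stable for \eqref{e:rd}.

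\section{Proof of Theorem \ref{t:main} --- leading edges and wakes}\label{s:stat}

\paragraph{The leading edge.}
Put
\[
P=\rme^{\eta x}U,\qquad q=\rme^{\eta x}W,\qquad S=\rme^{\eta x}\big(F(U)-F'(0)U\big).
\]
Then
\begin{equation}\label{e:P}
q=\cL_0P+S,\qquad\cL_0=D\partial_x^2+B\partial_x+M,
\end{equation}
where $B=c-2\eta D=O(1/R)$ and $M=D\eta^2-c\eta+F'(0)$. Choose a basis $\be_1,\be_2$, within $O(1/R)$ of the standard one, in which $M=\operatorname{diag}(0,-\mu)$ with $\mu=2+O(1/R)$. Components and scalar products of weighted functions refer to this basis. The double root condition says that $B_{11}=0$. Hence
\[
\det(D\nu^2+B\nu+M)=-\mu d_*\nu^2+O(\nu^3),\qquad d_*=D_{11}+B_{12}B_{21}/\mu=1+O(1/R).
\]
Because $B_{11}=0$, the symbol $\hat\cL(\omega)=-D\omega^2+\rmi B\omega+M$ satisfies
\begin{equation}\label{e:symbol}
\Re\langle\hat\cL(\omega)u,u\rangle\le-\tfrac12(\omega^2|u|^2+|u_2|^2).
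\end{equation}
This proves the first condition of Definition~\ref{d:pulled}.

For a profile with position $h$, let $\cL_U=\cL_0+F'(U)-F'(0)$ and
\[
\|u\|_*^2=\|u'\|_2^2+\|u_2\|_2^2+\|u\|^2_{L^2(-\infty,h)}.
\]
The Sobolev and Cauchy--Schwarz inequalities give
\begin{equation}\label{e:hardy}
|u(x)|\le C\big(1+(x-h)_+\big)^{1/2}\|u\|_*.
\end{equation}

\begin{lemma}\label{l:edge}
Let $U$ follow $\sigma$ with $h=0$, $\|W\|_\infty\le\delta$ and $\|q\|_2\le1$.
\begin{itemize}
\item[(a)] We have $|U|+|U'|\le C\rme^{-3x/4}$ for $x\ge0$, and $|S|\lesssim\rme^{-|x|/3}$ on $\R$.
\item[(b)] Put $\kappa[U]=-d_*^{-1}\int S_1$. For $x\ge0$,
\[
|P(x)-\kappa[U]x\be_1|\lesssim1+x\|W\|_\infty+x^{3/2}\|q\|_2,\qquad|P'(x)|\lesssim(1+x)^{1/2}.
\]
\item[(c)] For all $u\in H^2(\R)$ we have $\Re\langle\cL_Uu,u\rangle\le-\frac14\|u\|_*^2$.
\end{itemize}
\end{lemma}

\begin{proof}
For $x\ge0$ the curve $Q$ lies in $[-1,3]\times[2m\delta,1]$. This rectangle contains $(0,\delta)$. On it $V=(f_+(\theta),\delta-v)$, and $F'\circ\Pi-V'$ is $O(1/R)$ in $C^1$. Thus
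\begin{equation}\label{e:Fp}
F'(U)-F'(0)=\operatorname{diag}(f_+'(\theta)-1,0)+O(|U|/R).
\end{equation}
This holds in either basis, since $f_+'(\theta)-1=O(|U|)$.

(a) There is a fixed $x_0\le C$ such that $\theta\le1$ for $x\ge x_0$. There $F(U)=(\operatorname{diag}(1,-1)+O(1/R))U$. So $(U,U')$ is a bounded solution of a linear system with forcing $O(|W|)$, whose matrix is within $O(1/R)$ of a constant matrix with eigenvalues $-1,-1,-1\pm\sqrt2$. Exponential dichotomies persist under uniformly small perturbations \cite{Cop}, so this system has one with stable rate $0.9$ and unstable rate $0.3$. Variation of constants and $\|q\|_2\le1$ give the bound on $U,U'$. The bound on $S$ follows from $|S|\lesssim\rme^{\eta x}\min(1,|U|^2)$.

(b) The matrix $(D\nu^2+B\nu+M)^{-1}$ has simple poles near $\pm\sqrt2$. Its only other pole is at $0$, where it equals $\be_1\be_1^T/(d_*\nu^2)+O(1/\nu)$. Inverting along $\Re\nu=\frac12$ gives a fundamental solution $\Gamma$ of $\cL_0$ with
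\[
\Gamma(x)=d_*^{-1}x_+\be_1\be_1^T+O(\min(1,\rme^x)),\qquad\Gamma'(x)=O(\min(1,\rme^x)).
\]
By (a), $\rme^{-x/2}P\in L^2$, so $P=\Gamma*(q-S)$. Now use the decay of $S$, the bound $|q|\le\rme^{\eta x}\|W\|_\infty$ on $\R_-$, and Cauchy--Schwarz on $\R_+$.

(c) Since $B_{11}=0$, an integration by parts gives $|\langle Bu',u\rangle|\le CR^{-1}\|u'\|_2\|u_2\|_2$. For $x\le0$, the zeroth-order coefficient of $\cL_U$ is $F'(U)-I+O(1/R)$. Up to $O(\delta)$, the matrix $F'(U)$ is orthogonally conjugate to $\operatorname{diag}(f_\sigma',-1)$, and $f_\sigma'\le\frac14$ there. So this coefficient contributes at most $-\frac12|u|^2$. For $x\ge0$, by \eqref{e:Fp}, (a) and $f_+'\le1$, it contributes at most $-\mu|u_2|^2+CR^{-1}\rme^{-3x/4}|u|^2$. The last term is absorbed using \eqref{e:hardy}.
\end{proof}

\paragraph{The fronts are pulled.}
On $\R_+$ the kernel $\Gamma$ is affine up to an exponentially decaying term. Hence $P_\sigma=\rme^{\eta x}U_\sigma=-\Gamma*S$ satisfies, with $\kappa_\sigma=\kappa[U_\sigma]$ and a constant vector $P^\infty$,
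\begin{equation}\label{e:tail}
|\partial_x^j(P_\sigma-\kappa_\sigma x\be_1-P^\infty)|\lesssim\rme^{-x/3},\qquad x\ge0,\ j=0,1,2.
\end{equation}
The second component of \eqref{e:P} gives $\mu P^\infty_2=B_{21}\kappa_\sigma$. Integrate the first component over $[x_0,\infty)$, where $S=O(\rme^{-x/3}/R)$ by \eqref{e:Fp}. Since $p=O(1/R)$, we find
\[
d_*\kappa_\sigma=P_{\sigma,1}'(x_0)+O(1/R)=(\rme^x\theta_*)'(x_0)+O(1/R).
\]
By \eqref{e:slope}, $\kappa_\sigma>0$. So a translate of $U_\sigma$ has the tail stated in Theorem~\ref{t:main}.

Suppose that $\cL_{U_\sigma}u=\lambda u$ with $u$ bounded and $\Re\lambda\ge0$. Put $b_n=b(\cdot/n)$ and apply Lemma~\ref{l:edge}(c) to $b_nu$. Using $B_{11}=0$ in the commutator, we obtain
\[
\tfrac14\|b_nu\|_*^2\le|\langle[\cL_0,b_n]u,b_nu\rangle|\le C\big(n^{-1/2}\|u\|_\infty\|b_nu\|_*+n^{-1}\|u\|_\infty^2\big).
\]
Letting $n\to\infty$ gives $u=0$. Every $U_\sigma$ is therefore a pulled front.

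\paragraph{Coordinates in a patterned wake.}
Let $U$ follow an infinite itinerary $\sigma$, with $\|W\|_\infty\le\delta$. On $x\le h$ we have $\theta'=-1+O(\delta)$. We use $y=3-\theta\le0$ as the independent variable, and write $x=X(y)$ and $v=z(y)$. Define
\[
k=X_y-1,\qquad Y=(k,z,z_y),\qquad Z=(s,w),\quad\text{where }\ \Pi'(Q)^{-1}W=\Big(\frac{s}{1+k},\,w-\frac{sz_y}{1+k}\Big).
\]
Then $|Z|$ is comparable to $|W|$. Along a solution of the PDE, $s=X_t$ and $w=z_t$. Up to terms that are $O(1/R)$ in $C^2$, equation \eqref{e:Q} becomes
\[
k_y=(1+k)^2(s-2k),\qquad z_{yy}=(1+k)^2\big(w+z-2z_y-\delta b_\sigma(3-y)\big).
\]
We write the exact equation as
\begin{equation}\label{e:Phi}
Y_y=\Phi(y,Y,Z),\qquad\partial_Y\Phi=\sA+O(\delta),\qquad\partial_Z\Phi=\sB+O(\delta),
\end{equation}
where $\sA Y+\sB Z=(s-2k,\,z_y,\,w+z-2z_y)$. The second derivatives of $\Phi$ in $(Y,Z)$ are $O(1)$. For each $y$, these bounds hold on the convex set where $|Y|,|Z|\le C\delta$ and $(3-y,z)\in\cS_\sigma$. The matrix $\sA$ is hyperbolic, with eigenvalues $-2$ and $-1\pm\sqrt2$.

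A superscript $0$ will refer to the front $U_\sigma$. Set $\Delta=Y-Y^0$ on $\R_-$. When $h=0$, also set $\Delta=(Q,Q')-(Q^0,(Q^0)')$ on $\R_+$. Let $\|u\|_{[\gamma]}=\sup_x\min(1,\rme^{\gamma x})|u(x)|$.

\begin{lemma}[A small residual forces closeness to the front]\label{l:shadow}
Let $U$ follow $\sigma$ with $h=0$ and $\|W\|_\infty\le\delta$.
\begin{itemize}
\item[(a)] If $\sigma$ is infinite, then $\|\Delta\|_\infty\le C\|W\|_\infty$ and $\|\Delta\|_{[3/2]}\le C\|W\|_{[\eta]}$. In particular, $\sup_{x\ge-n}|U-U_\sigma|\le C_n\|W\|_{[\eta]}$ for every $n$.
\item[(b)] If $\sigma$ is finite and $\|U-U_\sigma\|_\infty$ is small enough, then $\|U-U_\sigma\|_\infty\lesssim\|W\|_\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $(\gamma,\gamma')$ be $(0,0)$ or $(\frac32,\eta)$, and put $r=\delta\|\Delta\|_{[\gamma]}+\|W\|_{[\gamma']}$. Note that $\gamma y\le\gamma'X(y)$ for $y\le0$. We subtract the equations for $U$ and $U_\sigma$. All forcing terms below are then $O(r)$ in the norm $\|\cdot\|_{[\gamma]}$.

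On $\R_-$, the bounded function $k-k^0$ solves an equation with operator $\partial_y+2$. Since $\gamma<2$, its norm is $O(r)$.

On $\R_+$, the function $\theta-\theta^0$ solves an equation with operator $\partial_x^2+2\partial_x+\alpha(x)$, where $0\le\alpha\le1$ and $\alpha=1$ for $x\ge x_0$. Its Cauchy data at $0$ are $(0,O(r))$, by the bound on $k-k^0$. So it is $O(r)$, as is its derivative.

Finally, join $z-z^0$ on $\R_-$ to $v-v^0$ on $\R_+$. The result is bounded and continuous, and its derivative jumps by $O(r)$ at $0$. It solves an equation with operator $\partial_x^2+2\partial_x-1$. Since $\gamma<1+\sqrt2$, convolution with $G$ shows that it and its derivative have norm $O(r)$.

Thus $\|\Delta\|_{[\gamma]}\le Cr$, and we absorb the term containing $\delta$. The last assertion follows by integrating $X_y-X^0_y=k-k^0$.

(b) The operator $\mathcal T=D\partial_x^2+c\partial_x+F'(U_\sigma):C_b^2\to C_b^0$ is Fredholm, because its first-order form has hyperbolic limits at both ends \cite{Pal}. If $\mathcal Tu=0$, the arguments of Lemma~\ref{l:edge}(a),(b) show that $\rme^{\eta x}u$ is a multiple of $x_+\be_1$ plus a bounded function. Since $\kappa_\sigma\ne0$, subtracting a multiple of $U_\sigma'$ makes $\rme^{\eta x}u$ bounded, hence zero. So the kernel is spanned by $U_\sigma'$. The condition $\theta(0)=3$ is transverse to this kernel, because $\theta'(0)\neq0$. For $u=U-U_\sigma$ we conclude that $\|u\|_\infty\lesssim\|W\|_\infty+\|u\|_\infty^2$.
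\end{proof}

\paragraph{The wakes.}
A front has a unique lift $Q$ with $\theta(+\infty)=0$, and by Lemma~\ref{l:track} the values of $v$ along this lift determine the active sites. So different itineraries never give translates of one front.

Suppose two infinite itineraries $\sigma,\sigma'$ give the same wake. As $x\to-\infty$, the lifts of $U_\sigma(x)$ and $U_{\sigma'}(\Theta(x))$ differ by $(2\pi Rj,0)+o(1)$ for a fixed integer $j$. Lemma~\ref{l:track}, applied at the switches, shows that $\sigma$ and $\sigma'$ eventually agree up to a shift.

If $\sigma$ has period $n$, then $Y^0(y-2\pi Rn)$ and $Y^0(y)$ solve the same equation for $y\ll0$. Their difference is a bounded solution of a linear system with matrix $\sA+O(\delta)$, so it decays exponentially as $y\to-\infty$. Summing these differences shows that $Y^0$ converges exponentially to a periodic solution. Integrating $X^0_y=1+k^0$, we see that $U_\sigma$ converges to a periodic wave train that winds around the annulus.

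It remains to prove selection.

\section{Proof of Theorem \ref{t:main} --- selection from steep data}\label{s:sel}

Fix an itinerary $\sigma$ and write $\kappa=\kappa_\sigma$. We choose $\beta>0$ small, depending on the system and on $\sigma$, and then $T$ large. Put $\tau=T+t$. No constant below depends on $T$ or $t$.

\paragraph{Initial data.}
Let $\psi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. With $\psi_T=\psi(\cdot/\sqrt T)$, define $U^T$ by
\[
\rme^{\eta x}U^T=\psi_TP_\sigma+\mu^{-1}\kappa B_{21}\,x\psi_T'\,\be_2.
\]
This function vanishes for $x\ge2\sqrt T$. We consider all data with $\|U(0)-U^T\|_\cX<1/T$. A translate of this ball will be $\mathcal U_\eps$.

The residual of $U^T$ is supported in $[\sqrt T,2\sqrt T]$. By \eqref{e:tail} and $B_{11}=0$, the commutator $[\cL_0,\psi_T]P_\sigma$ equals $\kappa B_{21}x\psi_T'\be_2$ up to an error $\lesssim T^{-1/2}$. The second term in the definition of $U^T$ cancels this, up to an error of the same size. Thus, at $t=0$,
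\begin{equation}\label{e:init}
\begin{gathered}
\|q\|_2^2+\|q\|_\infty\lesssim T^{-1/2},\qquad\|W\|_{C^1}+\|U-U_\sigma\|_{C^1}\lesssim T^{-1},\\
\|P\|_1\lesssim T,\qquad\|xP\|_1\lesssim T^{3/2},\qquad\|P_x\|_2\lesssim T^{1/4},\qquad\|P_{xx}\|_1\lesssim1.
\end{gathered}
\end{equation}
The solution exists, and is continuous in $C^2_{\rm ub}$, as long as it stays bounded. The functions $W=U_t$ and $q=P_t$ solve linear parabolic systems with bounded coefficients, and $q_t=\cL_Uq$. So $q\in L^2_tH^2_x\cap H^1_tL^2_x$ on bounded time intervals. The same holds for $W$ with respect to the measure $(1+x^2)^{-1}dx$. This justifies the energy identities below.

\paragraph{The bootstrap.}
Let $\Psi(t,|\cdot|)$ solve the heat equation in $\R^3$, with diffusivity $d_*$ and initial value $\psi(|\cdot|)$. Then $x\Psi(t/T,|x|/\sqrt T)$ solves the one-dimensional heat equation with initial value $x\psi_T(|x|)$. Put $A(t)=\Psi(t/T,0)$. The heat kernel formula gives
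\begin{equation}\label{e:A}
A(t)\asymp(T/\tau)^{3/2},\qquad|\Psi(t/T,|x|/\sqrt T)-A(t)|\lesssim A(t)|x|\tau^{-1/2}.
\end{equation}
Let $h(t)$ be the position of $U(t)$ and put $a(t)=\rme^{\eta h(t)}$. Assume that on $[0,t_*]$
\begin{equation}\label{e:boot}
U(t)\text{ follows }\sigma,\qquad\|W\|_\infty\le\beta,\qquad\|q\|_2\le a,\qquad\tfrac12\le a/A\le2.
\end{equation}
For finite $\sigma$, assume also that $\|U(t,\cdot+h)-U_\sigma\|_\infty\le\beta$. All these conditions hold at $t=0$ with room to spare, and we will improve each of them. Note that $|h|\lesssim1+\log(\tau/T)$. Lemmas~\ref{l:edge} and~\ref{l:shadow} apply to $U(t,\cdot+h)$, and in particular $|S|\lesssim a\rme^{-|x-h|/3}$.

\paragraph{Step 1: the odd part of $P$.}
We regard $S$ as a source in $P_t=\cL_0P+S$. Its leading contribution is even in $x$, so we pass to $P^{\rm o}(x)=P(x)-P(-x)$. First,
\begin{equation}\label{e:four}
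\big|\rme^{t\hat\cL(\omega)}-\rme^{-d_*\omega^2t}\rme^{tM}\big|\lesssim\min(|\omega|,1)\,\rme^{-\omega^2t/4}.
\end{equation}
Away from $\omega=0$ this follows from \eqref{e:symbol}. Near $0$ it holds because the eigenvalues of $\hat\cL$ are $-d_*\omega^2+O(\omega^3)$ and $-\mu+O(\omega)$, with spectral projections within $O(\omega)$ of the coordinate projections.

The second multiplier in \eqref{e:four} is even in $\omega$. So if $\|(1+|x|)u\|_1\le1$, the Fourier transform of $(\rme^{t\cL_0}u)^{\rm o}$ is odd and is bounded by a multiple of the right side of \eqref{e:four}. Fourier inversion and Plancherel's theorem give
\[
|(\rme^{t\cL_0}u)^{\rm o}(x)|\lesssim\min(t^{-1/2},t^{-1},|x|t^{-3/2}),\qquad\|\partial_x(\rme^{t\cL_0}u)^{\rm o}\|_2\lesssim\min(t^{-3/4},t^{-5/4}).
\]
Write $P=\rme^{t\cL_0}P(0)+P_S$, where $P_S=\int_0^t\rme^{(t-t')\cL_0}S(t')\,dt'$. We have $\|(1+|x|)S\|_1\lesssim A\,(1+\log(\tau/T))$, and the time integral of this bound is $\lesssim T$. Splitting the Duhamel integral according to whether $T+t'\ge\tau/2$, we obtain
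\begin{equation}\label{e:source}
|P_S^{\rm o}(t,x)|\lesssim A\big(\log^2\tau+|x|T^{-1/2}\big),\qquad\|\partial_xP_S^{\rm o}\|_2\lesssim A\log\tau+T\tau^{-5/4}.
\end{equation}
By \eqref{e:init}, the free term contributes $\lesssim\min(T^{1/4},T^{3/2}t^{-5/4})\lesssim A\tau^{1/4}$ to $\|\partial_xP^{\rm o}\|_2$. Lemma~\ref{l:edge}(b) gives $\|P_x\|_{L^2(\R_-)}\lesssim A\log\tau$. Hence $\|P_x\|_2\lesssim A\tau^{1/4}$. Testing the second component of \eqref{e:P} with $P_2$ gives $\|P_2\|_2\lesssim\|P_x\|_2+\|q\|_2+a$. Therefore
\begin{equation}\label{e:Px}
\|P_x\|_2+\|P_2\|_2\lesssim A\tau^{1/4}.
\end{equation}

\paragraph{Step 2: decay of the weighted residual.}
Test \eqref{e:P} with $q$ and integrate by parts. By $B_{11}=0$, \eqref{e:hardy} and \eqref{e:Px},
\[
\|q\|_2^2\lesssim(\|P_x\|_2+\|P_2\|_2+a)\|q\|_*\lesssim A\tau^{1/4}\|q\|_*.
\]
Lemma~\ref{l:edge}(c) now yields
\[
\frac{d}{dt}\|q\|_2^2\le-\frac12\|q\|_*^2\le-\frac{\tau^{5/2}}{KT^3}\|q\|_2^4.
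\]
Integrating and using \eqref{e:init}, we get $\|q\|_2^2\lesssim T^3\tau^{-7/2}$. The same bound holds for $\|q\|_\infty^2$, by parabolic smoothing for $t\ge1$ and by \eqref{e:init} for $t\le1$. We also multiply the first inequality by $(\tau/T)^3$ and integrate. Altogether,
\begin{equation}\label{e:q}
\|q\|_2+\|q\|_\infty\lesssim a\tau^{-1/4},\qquad\int_0^{t_*}a^{-2}\|q\|_*^2\,dt\lesssim T^{-1/2}.
\end{equation}

\paragraph{Step 3: the residual in the wake.}
We claim that
\begin{equation}\label{e:W}
\|W(t)\|_\infty\lesssim T^{-1/10}.
\end{equation}
Let $\sigma$ be finite. The semigroup of $D\partial_x^2+c\partial_x+F'(U_-^i)$ on $C_{\rm ub}$ is bounded by $K_0\rme^{-\gamma_0t}$ for some $\gamma_0>0$. For $\beta$ small and $x_1$ large, $|F'(U)-F'(U_-^i)|\le\gamma_0/(2K_0)$ on $x\le h-x_1$. On the rest of the line, $|W|\lesssim\tau^{-1/4}$ by \eqref{e:q}. Duhamel's formula and Gronwall's inequality give the stronger bound
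\begin{equation}\label{e:Wfin}
\|W(t)\|_\infty\lesssim\tau^{-1/4}.
\end{equation}
The other case is proved in Section~\ref{s:wake}.

\begin{proposition}\label{p:wake}
Let $\sigma$ be infinite, $\beta$ small and $T$ large. Then \eqref{e:init}, \eqref{e:boot} and \eqref{e:q} imply \eqref{e:W} on $[0,t_*]$.
\end{proposition}

\paragraph{Step 4: the position.}
We compute $P_1$ at $x_\tau=\tau^{1/4}$ in two ways. Here $o(1)$ refers to $T\to\infty$, uniformly on $[0,t_*]$.

By \eqref{e:init}, the Fourier transform of $P(0)$ is $\lesssim\min(T,\omega^{-2})$. Replace the first component of $\rme^{t\cL_0}P(0)$ by the scalar heat evolution of $P_1(0)$. By \eqref{e:four}, this changes the odd part at $x_\tau$ by at most a multiple of
\[
\int|\sin\omega x_\tau|\min(|\omega|,1)\,\rme^{-\omega^2t/4}\min(T,\omega^{-2})\,d\omega\lesssim\min(\log\tau,\,Tx_\tau t^{-3/2})=o(1)Ax_\tau.
\]
The odd function $P_1^{\rm o}(0,x)-\kappa x\psi_T(|x|)$ is bounded by $K$ and has first absolute moment $\lesssim T$. Its heat evolution at $x_\tau$ is therefore $\lesssim\min(1,Tx_\tau t^{-3/2})=o(1)Ax_\tau$. Also $|P(t,-x_\tau)|\lesssim\rme^{-\eta x_\tau}$. With \eqref{e:A} and \eqref{e:source}, this gives
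\[
P_1(t,x_\tau)=(\kappa+o(1))Ax_\tau.
\]
On the other hand, \eqref{e:W}, Lemma~\ref{l:shadow} and the uniform decay of $S$ give $\kappa[U(t,\cdot+h)]=\kappa+o(1)$. Since $h=o(1)x_\tau$ and $x_\tau^{1/2}\|q\|_2/a\lesssim\tau^{-1/8}$, Lemma~\ref{l:edge}(b) gives
\[
P_1(t,x_\tau)=(\kappa+o(1))ax_\tau.
\]
Hence $a/A=1+o(1)$.

\paragraph{Conclusion.}
For $T$ large, Steps 2--4 and Lemma~\ref{l:shadow} strictly improve all the inequalities that we assumed. By Lemma~\ref{l:track}, the solution continues to follow $\sigma$ beyond $t_*$. So the solution is global, and all the estimates hold for $t\ge0$. From $a\asymp A$ we get $h(t)=-\frac3{2\eta}\log t$ up to a bounded term.

For finite $\sigma$, Lemma~\ref{l:shadow}(b) and \eqref{e:Wfin} give $\|U(t,\cdot+h)-U_\sigma\|_\infty\lesssim\tau^{-1/4}$. This is uniform selection.

For infinite $\sigma$, \eqref{e:q} gives $\|W(t,\cdot+h)\|_{[\eta]}\lesssim\tau^{-1/4}$, and Lemma~\ref{l:shadow}(a) yields (i) of Definition~\ref{d:sel}. For (ii), define $\Theta_t$ on $\R_-$ by $\Theta_t(X^0(y))=X(t,y)-h(t)$. Both quantities in (ii) are then $\lesssim\|\Delta\|_\infty\lesssim T^{-1/10}$. This proves Theorem~\ref{t:main}, given Proposition~\ref{p:wake}.

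\section{Proof of Proposition \ref{p:wake} --- stability of patterned wakes}\label{s:wake}

A patterned wake has a neutral phase mode, which is driven by the unbounded shift $h$. We first show that the phase grows at most logarithmically. We then use this bound in an entropy estimate for $Z$.

Put $\phi=X-X^0$ and $\tilde z=z-z^0$ on $y\le0$. Then $\Delta=(\phi_y,\tilde z,\tilde z_y)$, $Z=(\phi_t,\tilde z_t)$ and $\phi(t,0)=h(t)$. By Lemma~\ref{l:shadow}, $|\Delta|+|Z|\le C\beta$, and we take $\beta\ll\delta^2$. At $t=0$, the functions $\phi,\Delta,Z,Z_y$ are $\lesssim1/T$ uniformly in $y$.

The interface enters through the quantity
\[
\iota(t)=\|Z\|_{H^1(-1,0)}+\sup_{[-1,0]}|\Delta|.
\]
We have $\|W(t,\cdot+h)\|_{[\eta]}\lesssim a^{-1}\min(\|q\|_*,\|q\|_\infty)$ by \eqref{e:hardy}, and $\|Z\|_{H^1(-1,0)}\lesssim a^{-1}\|q\|_*$. So Lemma~\ref{l:shadow}(a) and \eqref{e:q} give
\begin{equation}\label{e:iota}
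\int_0^{t_*}\iota^2\,dt\lesssim T^{-1/2},\qquad\sup_{[-1,0]}(|\Delta|+|Z|)\lesssim T^{-1/4}.
\end{equation}

\paragraph{A damping estimate.}
Both $u=(\phi,\tilde z)$ and $u=Z$ satisfy
\begin{equation}\label{e:u}
u_t=u_{yy}+2u_y-(0,u_2)+O(\delta)\big(|u_{yy}|+|u_y|+|u_2|\big).
\end{equation}
For the first, subtract the equations \eqref{e:Phi} for $Y$ and $Y^0$. For the second, differentiate \eqref{e:Phi} in $t$ and use $Y_t=(s_y,w,w_y)$.

Fix a smooth cutoff $\zeta:\R\to[0,1]$, equal to $1$ on $y\le-1$ and to $0$ on $y\ge0$. For a positive weight $\varpi(t,y)$ with $|\varpi_t|+|\varpi_y|\le\delta\varpi$, write
\[
g=\varpi\zeta^2,\qquad\|u\|_\varpi^2=\int g|u|^2\,dy,\qquad\cD[u]=\|u_{yy}\|_\varpi^2+\|\partial_yu_2\|_\varpi^2+\|u_2\|_\varpi^2.
\]
On bounded time intervals our weights will be comparable to $(1+y^2)^{-1}$, so the regularity noted in Section~\ref{s:sel} is sufficient.

Test \eqref{e:u} with $-(gu_y)_y+g\,(0,u_2)$. Up to terms containing $g_y$, the terms $u_{yy}-(0,u_2)$ contribute at most $-\cD[u]$ and the drift contributes nothing. Since $|g_y|\le\delta g+C\varpi\zeta\mathbf 1_{[-1,0]}$, we obtain
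\begin{equation}\label{e:damp}
\frac d{dt}\big(\|u_y\|_\varpi^2+\|u_2\|_\varpi^2\big)\le-\cD[u]+C\delta\|\partial_yu_1\|_\varpi^2+K\int_{-1}^0\varpi\,(|u_y|^2+u_2^2)\,dy.
\end{equation}

\paragraph{A logarithmic bound on the phase.}
Let $\sA^0(y)$ and $\sB^0(y)$ be the derivatives of $\Phi$ in $Y$ and $Z$ at $(y,Y^0,0)$. Then
\[
\Delta_y=\sA^0\Delta+\sB^0Z+O(|\Delta|^2+|Z|^2).
\]
Since $\sA$ is hyperbolic and $\sA^0=\sA+O(\delta)$, the equation $\mathsf p_y+\mathsf p\sA^0=-(1,0,0)$ has a row vector solution $\mathsf p=(\frac12,0,0)+O(\delta)$ on $\R_-$. Put $(\alpha_1,\alpha_2)=\mathsf p\sB^0=(\frac12,0)+O(\delta)$. Then
\[
\alpha_1\phi_t+\alpha_2\tilde z_t=(\phi+\mathsf p\Delta)_y+O(|\Delta|^2+|Z|^2).
\]
Multiply by $\delta\sinh(\phi/\delta)$, and set
\[
\mathfrak e=\delta^2\alpha_1\cosh(\phi/\delta)+\delta\alpha_2\tilde z\sinh(\phi/\delta),\qquad\mathfrak j=\delta^2\cosh(\phi/\delta)+\delta\,\mathsf p\Delta\sinh(\phi/\delta).
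\]
Both are comparable to $\delta^2\cosh(\phi/\delta)$, and
\begin{align*}
\mathfrak e_t-\mathfrak j_y&=\cosh(\phi/\delta)\big[-\phi_y\,\mathsf p\Delta+\alpha_2\tilde zs+O(\delta)(|\Delta|^2+|Z|^2)\big]\\
&=\cosh(\phi/\delta)\big[-\tfrac12\phi_y^2+O(\delta)(|\Delta|^2+|Z|^2)\big].
\end{align*}
Fix $y_0\le-1$ and let $\varpi_0=(1+(y-y_0)^2/\tau^2)^{-1}$. Its first derivatives are $O(\varpi_0/\tau)$. The weight $\varpi=\varpi_0\cosh(\phi/\delta)$ is admissible in \eqref{e:damp}, because $\beta\ll\delta^2$ and $T$ is large. Consider
\[
J=\int\varpi_0\zeta^2\mathfrak e\,dy+\|\Delta\|_\varpi^2.
\]
Integrate the identity above against $\varpi_0\zeta^2$ and add \eqref{e:damp} for $u=(\phi,\tilde z)$. By \eqref{e:u}, $\|\Delta\|_\varpi^2+\|Z\|_\varpi^2\le C(\|\phi_y\|_\varpi^2+\cD[u])$, so the $O(\delta)$ errors are absorbed. On $[-1,0]$ we have $|\phi|\le|h|+1\lesssim\log\tau$. Therefore
\[
J'\le KJ/\tau+\tau^K,\qquad J(0)\lesssim T.
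\]
Thus $J$ is bounded by a fixed power of $\tau$, uniformly in $y_0$. Since $|\phi_y|\le\delta$, we also have $\cosh(\phi(t,y_0)/\delta)\lesssim J$. It follows that
\begin{equation}\label{e:log}
\sup_{y\le0}|\phi(t,y)|\lesssim\log\tau.
\end{equation}

\paragraph{An entropy from nearby traveling waves.}
The map $Y\mapsto(Y_y-\sA Y,z(0))$ is an isomorphism from $C_b^1(\R_-)$ to $C_b^0(\R_-)\times\R$. By Lemma~\ref{l:track}, the front keeps a positive distance from the boundary of $\cS_\sigma$. The implicit function theorem therefore gives, for small constants $s$, bounded solutions $Y^s=(k^s,z^s,z^s_y)$ of
\[
Y_y=\Phi(y,Y,(s,0)),\qquad z(0)=z^0(0).
\]
They form a $C^2$ curve in $C^1_b(\R_-)$ through $Y^0$, and $\partial_sY^s=(\frac12,0,0)+O(\delta)$. Let $\Sigma(y,\cdot)$ be the inverse of $s\mapsto k^s(y)$. For $\beta$ small we may define
\[
H(y,k)=\int_{k^0(y)}^k\Sigma(y,k')\,dk',\qquad\Xi(t,y)=Y(t,y)-Y^{s(t,y)}(y),\qquad\alpha_0(y)=\partial_sk^s(y)|_{s=0}.
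\]
Along the solution, these definitions give $H\ge0$ and
\begin{equation}\label{e:H}
\begin{gathered}
\Sigma-s=(2+O(\delta))\Xi_1,\qquad\phi_y=(\tfrac12+O(\delta))s+\Xi_1,\\
H\asymp\Sigma^2,\qquad|H-\tfrac12\alpha_0s^2|\lesssim|s|^3+|s||\Xi|+|\Xi|^2.
\end{gathered}
\end{equation}
Since $k_t=s_y$, we have the exact balance law
\begin{equation}\label{e:ent}
H_t=(\tfrac12s^2)_y+(\Sigma-s)s_y.
\end{equation}
We localize it to a window that moves along the characteristics of $\alpha_0s_t=s_y$. For $\xi_0\in\R$ and $\Lambda=\tau^{3/4}$, take
\[
\varpi=\frac1{1+\xi^2},\qquad\xi=\frac1\Lambda\Big(t+\int_0^y\alpha_0-\xi_0\Big).
\]
Uniformly in $\xi_0$,
\begin{equation}\label{e:weight}
|\varpi_t|+|\varpi_y|\le C\varpi/\Lambda,\qquad|\varpi_t-\varpi_y/\alpha_0|\le C\varpi/\tau,\qquad\|1\|_\varpi^2\le C\Lambda.
\end{equation}
Write $\cD_1=\|s_y\|_\varpi^2$, $\cD_2=\cD[Z]$ and $\cD=\cD_1+\cD_2+\iota^2$. By \eqref{e:Phi},
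\[
\Xi_y=\sA\Xi-(\tfrac12s_y,0,0)+O(\delta|\Xi|+\delta|s_y|+|w|).
\]
The operator $\partial_y-\sA$ is invertible on $L^2(\R)$. Applying it to $g^{1/2}\Xi$, extended by zero, gives
\begin{equation}\label{e:Xi}
\|\Xi\|_\varpi\le C\big(\|s_y\|_\varpi+\|w\|_\varpi+\|\Xi\|_{L^2(-1,0)}\big)\le C\cD^{1/2}.
\end{equation}
Here we used $|\Xi|\le|\Delta|+C|s|$. The first component also satisfies
\[
(\partial_y+2)(\Xi_1+\tfrac14s_y)=\tfrac14s_{yy}+O(\delta|\Xi|+\delta|s_y|+|w|).
\]
In the same way, $\|\Xi_1+\frac14s_y\|_\varpi\le C(\delta\cD_1^{1/2}+\cD_2^{1/2}+\iota)$. With \eqref{e:H} this yields
\[
\int g\,(\Sigma-s)s_y\,dy\le-\tfrac14\cD_1+C_1(\cD_2+\iota^2),
\]
where $C_1\ge1$ does not depend on $\delta$. Define
\[
\cE=\int gH\,dy+2C_1\big(\|Z_y\|_\varpi^2+\|w\|_\varpi^2\big).
\]
By \eqref{e:ent}, and \eqref{e:damp} with $u=Z$,
\begin{equation}\label{e:E}
\cE'\le-\tfrac15\cD+K\iota^2+\mathcal I,\qquad\mathcal I=\int\zeta^2\big(\varpi_tH-\tfrac12\varpi_ys^2\big)\,dy.
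\end{equation}

\paragraph{The localization error.}
By \eqref{e:H}, \eqref{e:weight} and \eqref{e:Xi},
\begin{equation}\label{e:I}
|\mathcal I|\lesssim\frac{\|s\|_\varpi^2}\tau+\frac1\Lambda\Big(\int g|s|^3\,dy+\|s\|_\varpi\cD^{1/2}+\cD\Big).
\end{equation}
For $n=0,1$, multiply the formula for $\phi_y$ in \eqref{e:H} by $g|s|^ns$, and integrate by parts to remove the derivative from $\phi$. Using \eqref{e:log}, \eqref{e:Xi} and $|s|\le1$, we find
\[
\int g|s|^{n+2}\,dy\lesssim\log\tau\;\|s^n\|_\varpi\big(\cD^{1/2}+\Lambda^{-1}\|s\|_\varpi\big).
\]
Insert the case $n=1$ into \eqref{e:I}. Since $\Lambda^{-2}\log^2\tau\le\tau^{-1}$ for $T$ large, we get
\[
|\mathcal I|\le\tfrac1{10}\cD+K\|s\|_\varpi^2/\tau.
\]
The case $n=0$ gives $\|s\|_\varpi^2\lesssim\Lambda^{1/2}\cD^{1/2}\log\tau+\Lambda^{-1}\log^2\tau$. Hence
\[
|\mathcal I|\le\tfrac15\cD+K\tau^{-5/4}\log^2\tau.
\]
Now integrate \eqref{e:E}. By \eqref{e:iota} and $\cE(0)\lesssim T^{-5/4}$, we obtain $\cE(t)\lesssim T^{-1/5}$, uniformly in $t$ and $\xi_0$. From \eqref{e:H}, the first inequality in \eqref{e:Xi}, and \eqref{e:iota},
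\[
\|Z\|_\varpi^2+\|Z_y\|_\varpi^2\lesssim\cE+T^{-1/2}\lesssim T^{-1/5}.
\]
Given $t$ and $y_0\le-1$, choose $\xi_0$ so that $\xi(t,y_0)=0$. The Sobolev inequality on $[y_0-1,y_0]$ gives $|Z(t,y_0)|\lesssim T^{-1/10}$. On the remaining region $x\ge X(t,-1)$, we have $|W|\lesssim T^{-1/4}$ by \eqref{e:q}. This proves \eqref{e:W}.\qed

\section{Proof of Proposition \ref{p:sharp} --- constant states and scalar equations}

Polynomial maps $F$ with $F(0)=0$ are dense among the admissible nonlinearities. The map $(U,\mathsf M)\mapsto F(U)+\mathsf MU$ is a submersion on $(\R^n\setminus\{0\})\times\R^{n\times n}$, and $F'(0)+\mathsf M$ is invertible for almost every $\mathsf M$. By Sard's theorem there are arbitrarily small $\mathsf M$ for which all zeros of $F(U)+\mathsf MU$ are nondegenerate. By B\'ezout's theorem, a polynomial map $\R^n\to\R^n$ has only finitely many nondegenerate zeros.

Now let $n=1$, let $F$ have finitely many zeros, all simple, and let $c>0$. The energy $\frac12D(U')^2+\int_0^UF$ decreases strictly along nonconstant solutions of $DU''+cU'+F(U)=0$. So every bounded solution converges to an equilibrium as $x\to-\infty$. Each equilibrium is a sink or a saddle. No nonconstant orbit emanates from a sink, and exactly two emanate from a saddle.\qed

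\section{Discussion}

For the systems in $\Omega$, the leading edge fixes the speed and the logarithmic delay, and it leaves an entire binary sequence undetermined. That sequence is stored in the wake of the initial condition. By Definition~\ref{d:sel}(i), an observer far enough ahead sees any given initial segment of it replayed after the front has passed. Different fronts have disjoint basins, so $\cX$ contains a continuum of disjoint open basins. This is possible because $\cX$ imposes no decay at $-\infty$ and is therefore not separable.

The result is local in the initial data, as are those of \cite{AS,Av,AHS}. We have not determined which itineraries arise from compactly supported data, and we obtain the delay only up to a bounded term. The kinetics were also designed for the purpose. Section~\ref{s:wake} uses the closeness of the wake equation \eqref{e:Phi} to a constant-coefficient model, although it uses no periodicity of the pattern. Replacing this closeness by spectral assumptions would be a step toward proving selection of the pulled FitzHugh--Nagumo fronts of \cite{CS,ACRS2}.

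\end{document}
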